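# The universality classes of critical random digraphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scaling limit of the strongly connected components of the directed configuration model throughout its critical window. The degrees may be light- or heavy-tailed, with arbitrary dependence between in- and out-degree. The limits are indexed by a real number and a two-dimensional subordinator, and we give all their correlation functions. A pure drift yields the Goldschmidt–Stephenson limit. Jumps yield new universality classes, with new exponents and branch points of unbounded degree. We also find the order of the diameter.

## 1. Introduction

In the directed configuration model $G_n$, vertex $v\in[n]$ has $a_v$ *heads* (in-half-edges) and $b_v$ *tails* (out-half-edges), where $\sum a_v=\sum b_v=m$. Tails are matched to heads uniformly at random. Under mild conditions, a giant strongly connected component (SCC) appears when $\nu=\frac1m\sum a_vb_v$ passes $1$ [CF, CP].

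**Previous results.**

- For the Erdős–Rényi digraph with $p=1/n+\lambda n^{-4/3}$, Goldschmidt and Stephenson [GS] proved that the SCCs, rescaled by $n^{-1/3}$, converge in an $\ell^1$ sense. We call the limit $\mathrm{GS}(\lambda)$. Its components are circles or 3-regular, and the latter occur with positive probability. In the same model, Dovgal et al. [D+] computed limiting probabilities of component types, and Blanc-Renaudie [BR] proved that the diameter is $O_{\mathbb P}(n^{1/3})$.
- Donderwinkel and Xie [DX] proved a scaling limit for i.i.d. degrees, exactly at criticality and in the product topology. They assume finite third moments and two finite mixed fourth moments. Xie's thesis [X] also studies whether the same limit arises in inhomogeneous digraphs.
- For deterministic degrees, Coulson [C] treated the barely subcritical regime, with maximum degree at most $n^{1/6}\log^{-1/4}n$.

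For power-law degrees, anomalous exponents were predicted in [S+]. Heavy-tailed limits are known for undirected graphs [AL, BDW, CG]. To my knowledge, no directed scaling limit was known for heavy tails, or for deterministic degrees inside the window.

**What is new.** Theorem 1 gives the $\ell^1$ scaling limit for deterministic degree sequences, with no moment or maximum-degree assumption. Its consequences answer Open Problems 2, 3, 4, 6 and 7 of [DX]: the diameter, $\ell^1$ convergence, the critical window, weaker moments and heavy tails, and rank-one digraphs. Two answers are perhaps unexpected. The three-parameter family of [DX] is a single object up to scale. Also, dropping their fourth-moment assumptions does not change the universality class.

**Method.** We use no depth-first trees or height processes. We compute the probability that given subgraphs are SCCs by contracting each to a vertex and applying inclusion–exclusion over sinks, as in Robinson's count of acyclic digraphs [R]. Tightness comes from a sharp bound on the mean size of an out-cluster.

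## 2. Results

### 2.1 The state space

We ignore SCCs with no edge. A *kernel* is a finite strongly connected multigraph in which every vertex has total degree at least 3. Suppressing the vertices of degree $(1,1)$ turns an SCC into either a circle with a length or a kernel with edge lengths.

Let $\mathcal G$ be the disjoint union of $(0,\infty)$, for circles, and the spaces $(0,\infty)^{E(K)}/\mathrm{Aut}\,K$, for kernels $K$. Automorphisms may permute parallel edges. The reference measure $d\Gamma$ is $d\ell/\ell$ on circles. On the space of $K$ it is the image of Lebesgue measure divided by $|\mathrm{Aut}\,K|$.

The distance between two elements is the largest difference of edge lengths, minimised over isomorphisms. It is $\infty$ if there is no isomorphism. Let $\mathbf C_n$ list the SCCs of $G_n$ by decreasing length, padded with circles of length $0$. As in [GS], the $\ell^1$ distance between two lists is the sum of the distances between corresponding entries.

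### 2.2 The hypothesis

Choose scales $A=A_n$ and $B=B_n$ for in- and out-degrees. The length scale is $L=m/(AB)$. Put
$$\alpha_v=\frac{a_v}A,\qquad \beta_v=\frac{b_v}B,\qquad w_v=\alpha_v\beta_v,\qquad z_v=(x_v,y_v)=\Big(\frac{a_v-1}A,\frac{b_v-1}B\Big).$$
Write $|z|=x+y$ for $z=(x,y)$. Define
$$\mu_n=\sum_{v:w_v>0}w_v\delta_{z_v},\qquad \lambda_n=L(\nu-1)=\sum_vw_v-L,\qquad \varphi_n(s,t)=\int(1-e^{-sx-ty})\,d\mu_n .$$

**Hypothesis (H).**

1. $L\to\infty$ and $L=O(\min(A,B))$.
2. $\lambda_n\to\lambda\in\mathbb R$, and $\varphi_n\to\varphi$ pointwise on $[0,\infty)^2$, with $\varphi$ finite and continuous at $0$.
3. $\lambda<\min\{\varphi(\infty,0),\varphi(0,\infty)\}$.

Pick $\lfloor L\rfloor$ independent vertices with probabilities proportional to $a_vb_v$. The condition on $\varphi_n$ says that the sum of their $z_v$ converges in law. It therefore holds along a subsequence whenever this sum is tight. The bound $L=O(\min(A,B))$ follows from (H2) if $\sum_{a_v\ge2}a_vb_v$ and $\sum_{b_v\ge2}a_vb_v$ are both of order $m$. In the main examples the right side of (H3) is infinite.

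The function $\varphi$ is the Laplace exponent of a two-dimensional subordinator:
$$\varphi(s,t)=c_-s+c_+t+\int(1-e^{-sx-ty})\,d\mu ,\qquad \int\min(1,|z|)\,d\mu<\infty,\qquad \mu(\{0\})=0 .$$
We show in §3 that on the open quadrant $\mu=\sum_{i\in I}p_iq_i\,\delta_{(p_i,q_i)}$ for some $I\subseteq\mathbb N$. We call the elements of $I$ *hubs*. Let $\varphi^\circ$ be $\varphi$ with the hub terms removed.

### 2.3 The limit

Let $Y$ be the spectrally positive Lévy process with $\log \mathbb Ee^{-\theta Y(1)}=\int_0^\theta\varphi^\circ(0,s)\,ds$. Independently, let $\xi_i$ be independent exponential variables of rates $p_i$. For $J\subseteq I$ with $\sum_{i\in J}p_iq_i<\infty$, set
$$X^J(t)=Y(t)+\lambda t-\int_0^t\varphi^\circ(s,0)\,ds+\sum_{i\in I}q_i\big(\mathbf 1\{\xi_i\le t,\ i\notin J\}-p_it\big),$$
$$T^J(y)=\inf\{t\ge0:\ \inf_{s\le t}X^J(s)\le-y\}.$$
We omit $J$ when it is empty. In §5 we show that the series converges and that $T^J(y)<\infty$.

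For vectors $U_j=(U_j^-,U_j^+)\in[0,\infty)^2$, $j\le k$, write $U^\pm(Q)=\sum_{j\in Q}U_j^\pm$ and
$$\Theta_J(U_1,\dots,U_k)=\sum_{(Q_1,\dots,Q_r)}(-1)^{k-r}\,\mathbb E\exp\Big(-\sum_{l=1}^rU^-(Q_l)\,T^J\big(U^+(Q_1\cup\dots\cup Q_l)\big)\Big).\tag{1}$$
The sum is over ordered partitions of $[k]$ into nonempty blocks.

A *mark* is either a hub $i$, with position $(p_i,q_i)$, or a point of the closed coordinate axes, which is its own position. Regard $\mu$ as a measure on marks. For $a,b\ge1$ with $a+b\ge3$, let
$$\omega_{a,b}=x^{a-1}y^{b-1}\mu+\big(c_-\mathbf 1_{(a,b)=(2,1)}+c_+\mathbf 1_{(a,b)=(1,2)}\big)\delta_0 .$$

Take $\Gamma_1,\dots,\Gamma_k\in\mathcal G$ with total lengths $\ell_1,\dots,\ell_k$. Give each kernel vertex $u$ a mark $\zeta_u$. Give each $\Gamma_j$ a further, independent Poisson process of marks with intensity $\ell_j\mu$. Let $U_j$ be $\ell_j(c_-,c_+)$ plus the sum of the positions of all marks of $\Gamma_j$. Let $J$ be the set of hubs used. Define
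$$\rho_k(\Gamma_1,\dots,\Gamma_k)=e^{\lambda(\ell_1+\dots+\ell_k)}\int \mathbb E\big[\mathbf 1\{\text{no hub is used twice}\}\,\Theta_J(U_1,\dots,U_k)\big]\prod_u\omega_{\deg u}(d\zeta_u).\tag{2}$$

### 2.4 The theorems

**Theorem 1.** *Assume (H). There is a point process $\Xi$ on $\mathcal G$, unique in law, whose $k$th factorial moment measure is $\rho_k\,d\Gamma_1\cdots d\Gamma_k$ for every $k$. Almost surely it has finite total length, infinitely many circles and finitely many other points. If $\mathbf C(\lambda,\varphi)$ lists its points by decreasing length, then*
$$L^{-1}\mathbf C_n\Rightarrow\mathbf C(\lambda,\varphi)\quad\text{in }\ell^1 .$$

For example, $\varphi=0$ and $\lambda=-1$ give a Poisson process of circles with intensity $e^{-\ell}d\ell/\ell$. This is the barely subcritical limit of [C].

**Theorem 2 (other models).** *The same convergence holds for the following digraphs.*

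*(a) $G_n$ with loops erased and parallel edges merged.*

*(b) The uniform simple digraph with the given degrees, provided that*
$$\lim_{M\to\infty}\limsup_n\frac1m\sum_v(a_v+b_v)^2\,\mathbf 1\{a_v+b_v>M\}=0.\tag{S}$$

*(c) The rank-one digraph with weights $\bar a_v,\bar b_v\ge0$, $\sum\bar a_v=\sum\bar b_v=m$, in which the edges $u\to v$, $u\ne v$, are present independently with probability $1-e^{-\bar b_u\bar a_v/m}$. Here (H) is imposed with $w_v=\bar a_v\bar b_v/(AB)$ and $z_v=(\bar a_v/A,\bar b_v/B)$.*

Say that a kernel *occurs* if it appears in $\mathbf C(\lambda,\varphi)$ with positive probability.

**Theorem 3 (universality classes).** *Assume (H).*

*(a) If $\mu=0$ and $c_-c_+>0$, then $\mathbf C(\lambda,\varphi)\overset d=\gamma\,\mathrm{GS}(\gamma\lambda)$ with $\gamma=(c_-c_+)^{-1/3}$. In no other case is $\mathbf C(\lambda,\varphi)$ a multiple of a Goldschmidt–Stephenson limit.*

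*(b) If there are no hubs and $\mu$ charges both axes, then a kernel occurs if and only if each of its vertices has in-degree 1 or out-degree 1.*

*(c) If there are infinitely many hubs, then every kernel occurs.*

Here is a concrete form of (a). Let $R^-=\frac1m\sum a_v(a_v-1)b_v$ and $R^+=\frac1m\sum a_vb_v(b_v-1)$ be bounded away from $0$. Take
$$L=\Big(\frac m{R^-R^+}\Big)^{1/3},\qquad A=LR^-,\qquad B=LR^+,$$
so that $\int z\,d\mu_n=(1,1)$. Suppose that $L\to\infty$, that $L(\nu-1)\to\lambda$, and that $\int_{|z|>\varepsilon}|z|\,d\mu_n\to0$ for all $\varepsilon>0$. Then $\varphi(s,t)=s+t$, so $L^{-1}\mathbf C_n\Rightarrow\mathrm{GS}(\lambda)$. The last, Lindeberg-type condition holds if $\max a_v=o(A)$ and $\max b_v=o(B)$.

The *diameter* is the largest finite directed distance. We write $\Theta_{\mathbb P}(L)$ when the ratio to $L$ and its reciprocal are both tight.

**Theorem 4 (diameter).** *Assume (H). Suppose there are $c,\chi,t_0>0$ such that, for large $n$,*
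$$\varphi_n(t,0)\ge ct^\chi\quad(t_0\le t\le A),\qquad \varphi_n(0,t)\ge ct^\chi\quad(t_0\le t\le B).\tag{G}$$
*Then the diameter of $G_n$ is $\Theta_{\mathbb P}(L)$. Under (S), so is that of the uniform simple digraph.*

Finally, take the degrees to be i.i.d. copies of $D=(D^-,D^+)$ conditioned on equal sums, as in [DX]. Assume that $\mathbb ED^-=\mathbb ED^+=\mathbb E[D^-D^+]=d\in(0,\infty)$, and that $D^--D^+$ is not supported on a coset of a proper subgroup of $\mathbb Z$. Let $D_*$ have the law of $D$ biased by $D^-D^+$.

**Theorem 5 (i.i.d. degrees).** *Suppose that for some $\theta_-,\theta_+\ge1$ the limit*
$$\bar\varphi(s,t)=\lim_{\ell\to\infty}\ell\,\mathbb E\Big[1-\exp\big(-s(D_*^--1)\ell^{-\theta_-}-t(D_*^+-1)\ell^{-\theta_+}\big)\Big]$$
*exists and is finite, with $\bar\varphi(1,0),\bar\varphi(0,1)>0$. Let $\bar\mu$ be its Lévy measure. Suppose also that one of the following holds.*

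*(i) $D^-$ and $D^+$ have finite variance.*

*(ii) $D^-$ and $D^+$ are independent. Each has either finite variance and $\theta_\pm=1$, or $\mathbb P(D^\pm>x)\sim C_\pm x^{-1-1/\theta_\pm}$ and $\theta_\pm>1$.*

*Put $\bar L=(dn)^{1/(1+\theta_-+\theta_+)}$. Then $\bar L^{-1}\mathbf C_n\Rightarrow\mathbf C(\lambda,\varphi)$ in $\ell^1$, with the following possibly random parameters. The drift and the axis part of $\varphi$ are those of $\bar\varphi$. The hubs form a Poisson process on $(0,\infty)^2$ with intensity $\bar\mu(dz)/(xy)$, and $\lambda$ is the compensated sum of the $p_iq_i$.*

*The diameter is $\Theta_{\mathbb P}(\bar L)$. In case (i), both conclusions also hold for the uniform simple digraph.*

Standard Abelian theorems give the following examples.

| Critical degree law | SCC size and diameter | Class |
|---|---|---|
| Finite variance, and $0<R^\pm:=\mathbb ED_*^\pm-1<\infty$ | $n^{1/3}$ | Limit $\big(d/(R^-R^+)\big)^{1/3}\mathrm{GS}(0)$ |
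| Independent, $\mathbb P(D^\pm>x)\sim Cx^{1-\tau}$, $2<\tau<3$ | $n^{(\tau-2)/\tau}$ | Theorem 3(b) |
| Independent Poisson$(W)$ given $W$, $\mathbb P(W>x)\sim Cx^{1-\tau}$, $3<\tau<4$ | $n^{(\tau-3)/(\tau-1)}$ | Theorem 3(c) |

The first row covers the nondegenerate cases of [DX]. Their arXiv version prints the identification rate as $R^-/d^2$, in our notation. Invariance under adding isolated vertices requires $R^-/d$. We use no result of [DX].

Two cases are not treated here: bounded $L$, and uniform *simple* digraphs for which (S) fails.

## 3. Preliminaries

We assume (H) and take $n$ large. Constants do not depend on $n$. Note that $L/(AB)=L^2/m\to0$.

The function $e^{-\varphi_n}$ is the Laplace transform of a compound Poisson law. The convergence criterion for infinitely divisible laws [JS, VII.2.9] gives the stated form of $\varphi$. It also gives
$$\int f\,d\mu_n\to c_-f_-+c_+f_++\int f\,d\mu\tag{3}$$
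for bounded continuous $f$ with $f(z)=f_-x+f_+y+o(|z|)$ at $0$. In particular,
$$\int_{|z|\le M}|z|\,d\mu_n\le C_M,\qquad \lim_{M\to\infty}\limsup_n\mu_n(|z|>M)=0.\tag{4}$$

On compact subsets of $(0,\infty)^2$ we have $w_v=(1+o(1))x_vy_v$. Hence $\sum_v\delta_{z_v}$ converges vaguely there to $\mu/(xy)$. This limit must be a counting measure $\sum_{i\in I}\delta_{(p_i,q_i)}$.

Choose vertices $v_n(i)$ with $z_{v_n(i)}\to(p_i,q_i)$, any two of them distinct for large $n$. Put $F_N=\{v_n(i):i\in I,\ i\le N\}$. The vertices with $z_v$ in a given compact subset of $(0,\infty)^2$ all lie in one $F_N$ for large $n$.

If $\min(x_v,y_v)<\varepsilon$, then $w_v\le(\varepsilon+1/A+1/B)|z_v|+1/(AB)$. Integrating against $\mu_n$ gives
$$\sum_{|z_v|\le M,\ \min(x_v,y_v)<\varepsilon}w_v^2\le C_M\varepsilon+o(1).\tag{5}$$
Together with (4), this yields
$$\lim_{N\to\infty}\limsup_n\sum_{v\notin F_N}w_v^2=0,\qquad\sum_i(p_iq_i)^2<\infty.\tag{6}$$

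Put $\psi(\theta)=\int_0^\theta(\varphi(0,s)-\lambda)\,ds$. For fixed $\theta\ge0$,
$$\frac1m\sum_va_v(1-e^{-\theta\beta_v})=\frac1{BL}\int_0^\theta e^{-s/B}\big(L+\lambda_n-\varphi_n(0,s)\big)\,ds=1-e^{-\theta/B}-\frac{\psi(\theta)+o(1)}{BL}.\tag{7}$$

## 4. The mean size of an out-cluster

List the heads in uniformly random order, and let $\mathcal F_k$ be generated by the first $k$ of them. Let $\tau_v$ be the position of the first head of $v$, with $\tau_v=\infty$ if $a_v=0$. Set
$$S(k)=\sum_vb_v\mathbf 1\{\tau_v\le k\}-k,\qquad T_r=\min\{k:S(k)=-r\}\wedge m .$$

To explore from a set of active tails, match them one at a time to the successive heads in the list. Whenever a vertex is found for the first time, activate its unmatched tails. An exploration from one tail stops by step $T_1$. An exploration from $r$ tails of sources (vertices with $a_v=0$) reaches exactly the first $T_r$ heads.

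**Lemma 6.** $\mathbb ET_1\le CL$.

*Proof.* We use optional stopping, in the spirit of [NP]. Let $\hat T=T_1\wedge\lfloor m/2\rfloor$. Since $T_1\le3\hat T$, it suffices to bound $\mathbb E\hat T$. Put $Z_k=1+S(k)$, which is nonnegative for $k\le\hat T$.

By (H3), there are $\theta,t_1,\eta>0$ with $\psi(\theta)>0$ and $\varphi(t_1,0)>\lambda+5\eta$. By (H1), there is $C_0$ such that
$$\frac m{m-\delta AL-\delta BL}\le1+\frac{C_0\delta}L\qquad(0<\delta\le1).\tag{8}$$
Fix $\delta$ with $C_0\delta\theta<\psi(\theta)/2$ and $2C_0\delta<\eta$. Let $k_0=\lfloor\delta BL\rfloor$.

*Step 1: the first $k_0$ steps.* At each such step, an undiscovered vertex $v$ is found with conditional probability at most $(1+C_0\delta/L)a_v/m$. This is the only property of the exploration used in Step 1. By (7), with $\kappa=\psi(\theta)/3$,
$$\mathbb E\big[e^{-\theta(Z_{k+1}-Z_k)/B}\mid\mathcal F_k\big]\ge1+\frac{\psi(\theta)-C_0\delta\theta+o(1)}{BL}\ge1+\frac\kappa{BL}.$$
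So $f_k=1-e^{-\theta Z_k/B}$ has conditional drift at most $-\kappa(1-f_k)/(BL)$. Also $f_0\le\theta/B$, and $f_k\ge0$ for $k\le\hat T$. Optional stopping gives
$$\mathbb E\sum_{k<\hat T\wedge k_0}(1-f_k)\le\frac{\theta L}\kappa,\qquad \mathbb E\sum_{k<\hat T\wedge k_0}f_k\le\sum_{k<k_0}\mathbb Ef_{k\wedge\hat T}\le\delta\theta L .$$
Adding these and applying Markov's inequality,
$$\mathbb E[\hat T\wedge k_0]\le CL,\qquad \mathbb P(\hat T>k_0)\le C/B.\tag{9}$$

*Step 2: later steps.* The conditional drift of $Z_k$ is $W_k/L$, where
$$W_k=\frac m{m-k}\sum_{\tau_v>k}w_v-L .$$
By (H1), $W_k\le C$ for $k\le k_0+t_1BL$. We claim that, on every outcome of $\mathcal F_{k_0}$,
$$\sum_{k_0\le k<m/2}\mathbb E\big[(W_k+\eta)_+\mid\mathcal F_{k_0}\big]\le CBL.\tag{10}$$

Condition on $\mathcal F_{k_0}$. Write $k=k_0+j$, $t=j/(BL)$ and $m'=m-k_0$. The terms with $t\le t_1$ contribute $O(BL)$. For an undiscovered $v$ with $w_v>0$, the conditional probability that $\tau_v>k$ is
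$$\pi_v=\prod_{i=0}^{a_v-1}\Big(1-\frac j{m'-i}\Big)_+ .$$
It satisfies
$$\pi_v\le\frac{m-k}{m'}e^{-tx_v},\qquad \pi_v\le e^{-t\alpha_v},\qquad 1-\pi_v\le2t\alpha_v .$$

Choose $M$ with $\mu_n(|z|>M)\le\eta/2$. Let $W_k'$ be $W_k$ with the sum restricted to $|z_v|\le M$, so that $W_k\le W_k'+\eta$. For $t\ge t_1$,
$$\mathbb EW_k'\le\frac m{m'}\big(L+\lambda_n-\varphi_n(t,0)\big)-L\le-4\eta .$$
Since $(u-2\eta)_+\le u^2/(8\eta)$, it follows that $\mathbb E(W_k+\eta)_+\le\operatorname{Var}(W_k')/(8\eta)$.

The events $\{\tau_v>k\}$ say that disjoint sets miss a uniform $j$-subset, so they are pairwise negatively correlated. Hence
$$\operatorname{Var}W_k'\le8\sum_{|z_v|\le M}w_v^2\,t\alpha_ve^{-t\alpha_v}.$$
Apply $\sum_{j\ge1}jhe^{-jh}\le1/h$ with $h=\alpha_v/(BL)$. Then
$$\sum_j\operatorname{Var}W_k'\le8BL\sum_{|z_v|\le M}w_v\beta_v=8BL\int_{|z|\le M}\Big(y+\frac1B\Big)d\mu_n\le CBL,$$
by (4) and (H1). This proves (10).

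*Step 3.* Optional stopping gives $0\le\mathbb EZ_{\hat T}=1+L^{-1}\mathbb E\sum_{k<\hat T}W_k$. By (9) and (10),
$$\eta\,\mathbb E\hat T\le L+\mathbb E\sum_{k<\hat T}(W_k+\eta)_+\le L+C\,\mathbb E[\hat T\wedge k_0]+CBL\,\mathbb P(\hat T>k_0)\le C'L.\qquad∎$$

**Corollary 7.** *A given tail starts a path to a given vertex $v$ with probability at most $Ca_v/(AB)$. Hence the expected number of edges in SCCs is $O(L)$. The probability that some vertex with $|z_v|>M$ lies on a cycle is at most $C\mu_n(|z|>M)$.*

*Proof.* For $a_v\ge1$, the first probability is at most
$$\mathbb P(\tau_v\le T_1)\le\mathbb P(T_1>m/2)+\sum_{k\le m/2}\mathbb P(T_1\ge k)\frac{2a_v}m\le\frac{4a_v\,\mathbb ET_1}m .$$
Apply this to the $b_v$ tails of $v$ itself. The expected number of edges that leave $v$ and lie on a cycle is at most $Cw_v$. Now sum over $v$. ∎

## 5. The probability that given subgraphs are components

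Give each head $h$ an independent Poisson process $\Pi_h$ of rate $1/A$, and list the heads in order of their first points. Let $\mathcal N(t)$ count the heads that have a point by time $t$. Then $\mathcal N(t)/(BL)\to t$ locally uniformly in probability. Put $X_n(t)=S(\mathcal N(t))/B$.

**Lemma 8.** *The process $X$ is well defined and has no negative jumps, and $X_n\Rightarrow X$ in the Skorokhod topology.*

*Proof.* As in [AL, BDW], we write both processes as a Lévy process minus its repeated jumps.

Let $\xi_i$ be the first point of a Poisson process $\Pi_i$ of rate $p_i$. Then
$$q_i\big(\mathbf 1\{\xi_i\le t\}-p_it\big)=q_i\big(\Pi_i(t)-p_it\big)-q_i\big(\Pi_i(t)-1\big)_+ .$$
Since $\int\min(1,|z|)\,d\mu<\infty$, both $\sum p_i\min(q_i,q_i^2)$ and $\sum q_i\min(p_i,p_i^2)$ are finite. So the first terms sum to a Lévy process, and the second to an integrable increasing process. The series converges locally uniformly in probability, and its terms have no negative jumps.

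Let $\Pi_v$ be the sum of the $\Pi_h$ over the heads of $v$. It has rate $\alpha_v$. Then $X_n=Y_n-V_n+R_n$, where
$$Y_n=\sum_v\frac{b_v-1}B\,\Pi_v,\qquad V_n=\sum_v\beta_v(\Pi_v-1)_+,\qquad R_n=\frac1B\sum_h(\Pi_h-1)_+ .$$
The process $Y_n$ is a Lévy process, and (7) gives $\log\mathbb Ee^{-\theta Y_n(1)}\to\psi(\theta)$. This is the exponent of $Y(t)+\lambda t+\sum_iq_i(\Pi_i(t)-p_it)$. Also,
$$\mathbb ER_n(t)=L\int_0^t(1-e^{-s/A})\,ds,\qquad \mathbb EV_n(t)=\int_0^t\Big(e^{-s/A}\varphi_n(s,0)+(L+\lambda_n)(1-e^{-s/A})\Big)ds .$$
Both means are uniformly Lipschitz on compact intervals, and $\mathbb E[V_n(t)-R_n(t)]\to\int_0^t\varphi(s,0)\,ds$.

Fix $N$. Let $Y_n^N$ and $V_n^N$ be the sums with the vertices of $F_N$ omitted. The processes $\Pi_v$, $v\in F_N$, converge to the $\Pi_i$ and are independent of $Y_n^N$. The Laplace exponent of $Y_n^N$ converges, so $Y_n^N$ converges as a process [JS, VII.3.6]. Therefore, if $V_n^N$ and $R_n$ are replaced by their means, $X_n$ converges to
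$$X+\sum_{i>N}q_i\big[(\Pi_i-1)_+-\mathbb E(\Pi_i-1)_+\big].$$
This tends to $X$ as $N\to\infty$.

It remains to justify the replacement. A Poisson variable $P$ satisfies $\mathbb E(P-1)_+^2\le(\mathbb EP)^2$. Hence
$$\operatorname{Var}R_n(t)\le\frac{t^2L}{AB},\qquad \operatorname{Var}V_n^N(t)\le t^2\sum_{v\notin F_N}w_v^2 .$$
By (6), both vanish as $n\to\infty$ and then $N\to\infty$. The processes are monotone with uniformly Lipschitz means, so the error is small locally uniformly. ∎

Let $\sigma_r$ be the time at which $\mathcal N$ reaches $T_r$.

**Lemma 9.** *Suppose the sources have at least $r_n$ tails in total, and $r_n/B\to y<\infty$. Then $\sigma_{r_n}\Rightarrow T(y)$, jointly for finitely many such sequences. Moreover $T(y)<\infty$ almost surely for every $y\ge0$.*

*Proof.* The heads reached from a set of tails are the union of the heads reached from each one. So Lemma 6 gives
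$$\mathbb E[T_{r'}-T_r]\le CL(r'-r)\qquad(0\le r\le r'\le r_n).\tag{11}$$
In particular $T_{r_n}/(BL)$ is tight. Hence $\sigma_r-T_r/(BL)\to0$ in probability, uniformly in $r\le r_n$. This settles the case $y=0$.

The running infimum of $X$ is continuous, so $T$ is left-continuous. For all but countably many $y'$, it is almost surely continuous at $y'$. For such $y'<y$, Lemma 8 gives $\sigma_{\lfloor y'B\rfloor}\Rightarrow T(y')$, jointly in $y'$. Let $y'\uparrow y$ and use (11). This proves the convergence, and shows that $\mathbb ET(y)\le Cy$.

For arbitrary $y$, add a source and a sink of degree $\lceil yB\rceil$. This leaves $(\lambda,\varphi)$ unchanged, so $T(y)<\infty$. ∎

Since $X^J\le X$, we also have $T^J\le T<\infty$.

From now on, a *subgraph* is a specified set of tail–head pairs. Its *spare* half-edges are the other half-edges of its vertices.

**Proposition 10.** *Let $H_1,\dots,H_k$ be vertex-disjoint strongly connected subgraphs, depending on $n$, whose union $H$ has $O(L)$ edges. Suppose that $H_j$ has $(U_j^-+o(1))A$ spare heads and $(U_j^++o(1))B$ spare tails. Suppose that $\mathbf 1\{v_n(i)\in H\}\to\mathbf 1\{i\in J\}$ for each $i\in I$. Then*
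$$\mathbb P\big(H_1,\dots,H_k\text{ are SCCs of }G_n\mid H\subseteq G_n\big)\to\Theta_J(U_1,\dots,U_k).$$

*Proof.* Replace each $H_j$ by a source holding its spare tails and a sink holding its spare heads. Given $H\subseteq G_n$, the rest of the matching is a configuration model $G'$ on the new degree sequence.

*The model $G'$ satisfies (H).* By (H1), $\sum_{v\in H}(\alpha_v+\beta_v)=O(1)$. So the vertices of $H$ with $\min(\alpha_v,\beta_v)\le\varepsilon$ have total weight $\sum w_v=O(\varepsilon)$. The other vertices of $H$ lie in some $F_N$. Hence $\sum_{v\in H}w_v\delta_{z_v}$ converges weakly to the finite measure $\sum_{i\in J}p_iq_i\delta_{(p_i,q_i)}$.

Thus $G'$ satisfies (H1) and (H2), with the hubs in $J$ deleted and $\lambda$ decreased by $\sum_{i\in J}p_iq_i$. Both $\varphi(\infty,0)$ and $\varphi(0,\infty)$ decrease by the same amount, so (H3) holds too. The limit process of $G'$ is $X^J$.

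*Inclusion–exclusion.* Define a digraph $\Delta$ on $[k]$, with loops allowed, by putting $j\to j'$ if source $j$ reaches sink $j'$ in $G'$. The $H_j$ are all SCCs exactly when $\Delta$ is acyclic. We have
$$\mathbf 1\{\Delta\text{ is acyclic}\}=\sum_{(Q_1,\dots,Q_r)}(-1)^{k-r}\,\mathbf 1\{\text{for all }l,\text{ no arc goes from }Q_1\cup\dots\cup Q_l\text{ to }Q_l\}.\tag{12}$$
Indeed, in a nonzero term every arc leads to a strictly earlier block. So all terms vanish if $\Delta$ has a cycle. If $\Delta$ is acyclic, then $Q_1$ ranges over the nonempty sets of sinks of $\Delta$. By induction on $k$, the sum equals $\sum_{Q_1}(-1)^{|Q_1|-1}=1$.

*The limit of each term.* Fix an ordered partition. In $G'$, explore from the sources in $Q_1$, then from those in $Q_2$, and so on. Let $r_l$ be the number of tails of the sources in $Q_1\cup\dots\cup Q_l$. Let $E_j$ be the first Poisson point among the heads of sink $j$. The event in (12) is
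$$\{E_j>\sigma_{r_l}\text{ for all }l\text{ and all }j\in Q_l\}.$$
The $E_j$ are independent exponential variables whose rates tend to $U_j^-$. Deleting the heads of the $k$ sinks changes $X_n$ by $O_{\mathbb P}(1/B)$ on compact intervals, and leaves a process independent of the $E_j$. So the $E_j$ are asymptotically independent of $X_n$, and hence of the $\sigma_{r_l}$. By Lemma 9, the probability of the event tends to the corresponding expectation in (1). ∎

## 6. Proof of Theorem 1

Let $\Xi_n$ be the point process of SCCs with lengths divided by $L$. Let $\Xi_n^M$ retain those SCCs whose kernel vertices all satisfy $|z_v|\le M$. We always choose $M$ with $\mu(|z|=M)=0$.

**Step 1: counting subgraphs.** Fix $k$ shapes, each a kernel or a circle, with $e$ kernel edges in all. Subdivide them according to positive integer lengths with total $r=O(L)$. The result has $r-e$ vertices of degree $(1,1)$, which we call *ordinary*.

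An embedding consists of an injective vertex map $f$ and a choice of half-edges. A vertex of degree $(a,b)$ mapped to $v$ has $(a_v)_a(b_v)_b$ choices of half-edges, where $(\cdot)_a$ is a falling factorial. Each embedding is present with probability $1/(m)_r$. Put
$$\omega^n_{a,b}(v)=\frac{(a_v)_a(b_v)_b}{A^aB^b}.$$
The in-degrees of the kernel vertices sum to $e$, and so do their out-degrees. So the expected number of present embeddings with vertex map $f$ is
$$\frac{\nu^{r-e}m^r}{(m)_r}\;L^{-e}\prod_{u\text{ kernel}}\omega^n_{\deg u}(f(u))\prod_{u\text{ ordinary}}\frac{w_{f(u)}}{\nu L}.\tag{13}$$
The first factor is $(1+o(1))\exp(\lambda r/L)$, because $L^2=o(m)$.

When we sum over lengths and embeddings, each ordered tuple of subgraphs is overcounted. There is a factor $|\mathrm{Aut}\,K|$ for each kernel $K$, and a factor equal to the length for each circle. After dividing by these factors, the sum over lengths with weight $L^{-e}$ is a Riemann sum for $d\Gamma_1\cdots d\Gamma_k$.

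On $\{|z_v|\le M\}$ we have $\omega^n_{a,b}(v)=w_v\big(x_v^{a-1}y_v^{b-1}+o(1)|z_v|\big)$, uniformly. By (3) and (4), the measure $\sum_{|z_v|\le M}\omega^n_{a,b}(v)\delta_{z_v}$ converges weakly to the restriction of $\omega_{a,b}$ to $\{|z|\le M\}$. Its mass is at most $C_M^{a+b}$. Also $\omega^n_{a,b}(v_n(i))\to p_i^aq_i^b=\omega_{a,b}(\{i\})$.

**Step 2: the correlation functions of $\Xi_n^M$.** Let the integer lengths, divided by $L$, converge to those of $\Gamma_1,\dots,\Gamma_k$. Regard the two products in (13) as a finite product measure on *all* maps $f$ that send kernel vertices into $\{|z_v|\le M\}$. If its mass tends to $0$, both it and the corresponding part of (2) contribute nothing. Otherwise normalise it.

The $(\ell_j+o(1))L$ ordinary vertices of the $j$th shape have i.i.d. images. Consider the sum of their $z$-values, together with the numbers of them mapped to each $v_n(i)$, $i\le N$. The joint Laplace transform at $(s,t,(u_i))$ tends to
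$$\exp\Big(-\ell_j\Big[\varphi(s,t)+\sum_{i\le N}p_iq_ie^{-sp_i-tq_i}(1-e^{-u_i})\Big]\Big).$$
This is the corresponding transform for the drift and Poisson marks of §2.3. The kernel vertices are independent of these and converge by Step 1. So the sums of $z_{f(u)}$ over each shape converge to the $U_j$, jointly with the multiplicities of the hubs.

The probability that $f$ takes some value outside $F_N$ twice is at most
$$C\Big(\sum_{v\notin F_N}w_v^2+\max_{v\notin F_N}w_v\Big).$$
By (6), this is small for large $N$. In the limit, a repeat among the hubs $i>N$ is likewise unlikely. Hence the indicator that $f$ is injective converges, jointly with the above, to the indicator that no hub is used twice.

For injective $f$, the numbers of spare heads and tails of a shape are $A\sum x_{f(u)}+O(1)$ and $B\sum y_{f(u)}+O(1)$. By Skorokhod representation and Proposition 10, the conditional probability that the embedded shapes are SCCs converges to $\Theta_J(U_1,\dots,U_k)$.

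Apply dominated convergence, first in $f$ and then in the lengths. The $k$th factorial moment measure of $\Xi_n^M$ converges vaguely to $\rho_k^M\,d\Gamma_1\cdots d\Gamma_k$. Here $\rho_k^M$ is (2) with the marks $\zeta_u$ restricted to $|z|\le M$.

**Step 3: vague convergence.** Let $\mathcal K\subset\mathcal G$ be compact. Each element of $\mathcal K$ contains a cycle with length in some fixed interval $[\delta,1/\delta]$. Distinct SCCs contain disjoint cycles. So (13), applied to $k$ circles, gives
$$\limsup_n\mathbb E\big[(\Xi_n(\mathcal K))_k\big]\le\Big(\int_\delta^{1/\delta}e^{\lambda\ell}\,\frac{d\ell}\ell\Big)^k .\tag{14}$$
Thus $\Xi_n$ is tight in the vague topology, and all powers of its counts are uniformly integrable.

Take a joint subsequential limit $(\Xi,(\Xi^M)_M)$, with $M$ running through a sequence tending to infinity. By Step 2, $\Xi^M$ has correlation functions $\rho_k^M$. The processes $\Xi^M$ increase with $M$ and are bounded by $\Xi$. By Corollary 7 and (4), $\mathbb P(\Xi^M\ne\Xi)\to0$. By monotone convergence, $\Xi$ has correlation functions $\rho_k$.

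By (14), the counts of $\Xi$ on compact sets have exponential moments. So the $\rho_k$ determine its law, and $\Xi_n\Rightarrow\Xi$ vaguely.

**Step 4: convergence in $\ell^1$.** Fix $\varepsilon>0$. By Corollary 7, there are $R$ and $M$ such that, with probability at least $1-\varepsilon$, the SCCs have total length at most $RL$ and contain no vertex with $|z_v|>M$. We work on this event.

Kernels with $p$ vertices and $e$ edges satisfy $p\le e$ and $\sum_K1/|\mathrm{Aut}\,K|\le p^{2e}/(p!\,e!)$. Consider subgraphs with such a kernel that obey the two restrictions above. By (13), their expected number has limit superior at most
$$\exp(|\lambda|R)\,C_M^{2e}\,\frac{p^{2e}}{p!\,e!}\,\frac{R^e}{e!}\le\frac{C_1^e\,(p/e)^{2e}}{p!}.$$
This is summable over $1\le p\le e$. To see it, choose $\eta$ with $C_1\eta^2<1$, and treat $p\le\eta e$ and $p>\eta e$ separately.

The *excess* of a digraph is its number of edges minus its number of vertices. By ear decomposition, an SCC of excess at least $s$ contains a strongly connected subgraph of excess exactly $s$. There are finitely many kernels of excess $s$, and all have $e>s$. So for large $s$, an SCC of excess at least $s$ exists with probability at most $\varepsilon$.

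Only finitely many kernels remain. By (13), the expected number of their copies with a kernel edge shorter than $\delta L$ is $O(\delta)$. Also by (13), the cycles shorter than $\delta L$ have expected total length $O(\delta L)$.

Let $\mathcal K_\delta$ be the compact set of elements with at most $1/\delta$ edges, all with lengths in $[\delta,1/\delta]$. We have shown the following.

> (∗) For small $\delta$ and large $n$, with probability at least $1-4\varepsilon$, the points of $\Xi_n$ outside $\mathcal K_\delta$ are circles shorter than $\delta$, of total length at most $\varepsilon$.

The same holds for $\Xi$, by the portmanteau theorem and the bound $\rho_1\le e^{\lambda\ell}$ on circles. So $\Xi$ has finite total length and finitely many points that are not circles.

The moment measures of $\Xi$ are absolutely continuous. Hence its points have distinct lengths and avoid the boundary of $\mathcal K_\delta$. The ranked list of points in $\mathcal K_\delta$ therefore converges in law. Together with (∗), this proves convergence in $\ell^1$.

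**Step 5: infinitely many circles.** For a circle of length $\ell\to0$, we have $U_1\to0$ in probability, and repeated hubs have vanishing probability. Since $T^J\le T<\infty$, it follows that $\rho_1\to1$. For two circles, $\rho_2\le e^{\lambda(\ell_1+\ell_2)}$ by (13).

So, as $\delta\to0$, the number of circles with length in $[\delta^2,\delta]$ has mean $(1+o(1))\log(1/\delta)$ and variance $o(\log^2(1/\delta))$. It tends to infinity in probability. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2(a).** Erasing does not change reachability. An SCC that contains a loop or parallel edges is either a circle of length 1 or has a kernel edge of length 1. By (∗), the second case has probability $o(1)$. The expected number of loops is $\nu=O(1)$, so deleting them has no effect in the limit. ∎

**Proof of Theorem 2(b).** Conditioned on being simple, $G_n$ is uniform. A *defect* is a loop or a pair of parallel non-loop edges. Let $Z$ count the defects whose vertices all have total degree at most $M$.

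By (S), $\sum(a_v+b_v)^2=O(m)$, so $\mathbb EZ$ is bounded uniformly in $M$. The expected number of other defects is at most
$$\frac Cm\sum_v(a_v+b_v)^2\,\mathbf 1\{a_v+b_v>M\},$$
which is small for large $M$. Fix $M$, and pass to a subsequence along which $\mathbb EZ\to\varrho$.

A connected union of two or more defects has more edges than vertices. So the $k$-tuples of defects that are not vertex-disjoint contribute $O(1/m)$ to $\mathbb E(Z)_k$. The vertex-disjoint tuples contribute $\varrho^k+o(1)$.

Condition on a vertex-disjoint tuple being present. The rest of the matching is a configuration model in which $O(1)$ bounded degrees have changed. It satisfies (H) with the same $(\lambda,\varphi)$. By Corollary 7, with probability $1-o(1)$ it contains no nontrivial path that starts and ends at vertices of these defects. In that case the defects only add at most $k$ circles of length 1.

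This holds along every sequence of tuples, and hence uniformly. So for bounded Lipschitz $F\ge0$,
$$\mathbb E\big[F(L^{-1}\mathbf C_n)\,(Z)_k\big]\to\varrho^k\,\mathbb EF(\mathbf C(\lambda,\varphi)).$$
The Bonferroni inequalities give $\mathbb E[F(L^{-1}\mathbf C_n);Z=0]\to e^{-\varrho}\,\mathbb EF(\mathbf C(\lambda,\varphi))$. Since $e^{-\varrho}$ is bounded below uniformly in $M$, letting $M\to\infty$ proves the claim. It also shows that $\liminf\mathbb P(G_n\text{ is simple})>0$. ∎

**Proof of Theorem 2(c).** Let $N$ be Poisson$(m)$. Draw $N$ edges whose starting points and end points are all independent, with laws $\bar b/m$ and $\bar a/m$ respectively. Erasing this multigraph gives the rank-one digraph. Given its degrees $(a_v,b_v)$, the multigraph is a configuration model. By part (a), it suffices to show that these degrees satisfy (H) in probability, with the same $(\lambda,\varphi)$.

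First, $(N-m)/(AB)\to0$ in probability, because $\sqrt m=o(AB)$. For fixed $s,t\ge0$, put
$$g(a,b)=ab\,e^{-s(a-1)/A-t(b-1)/B}.$$
Changing $a$ by one changes $g$ by at most $b$. Changing $b$ by one changes it by at most $a$.

Let $b'_v$ count the visits to $v$ among the first $N'$ terms of the i.i.d. sequence of starting points, where $N'$ is an independent copy of $N$. All the $a_v$ and $b_v'$ are independent Poisson variables. Moreover
$$\mathbb E\sum_va_v|b_v-b_v'|=\mathbb E\big[N|N-N'|\big]\sum_v\frac{\bar a_v\bar b_v}{m^2}=O(\sqrt m).$$
So we may replace $b$ by $b'$ in $(AB)^{-1}\sum_vg(a_v,b_v)$.

With $w_v,z_v,\varphi_n$ defined from the weights, the resulting sum has mean
$$\sum_vw_v-\varphi_n\big(A(1-e^{-s/A}),\,B(1-e^{-t/B})\big)=L+\lambda-\varphi(s,t)+o(1).$$
The Poisson Poincaré inequality gives $\operatorname{Var}g(a_v,b_v')\le\bar a_v\bar b_v(\bar a_v+\bar b_v+2)$. So the terms with $|z_v|\le M$ have total variance at most
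$$\int_{|z|\le M}\Big(\frac xB+\frac yA+\frac2{AB}\Big)d\mu_n\to0 .$$
The other terms have total mean at most $\mu_n(|z|>M)$. Hence the sum is $L+\lambda-\varphi(s,t)+o_{\mathbb P}(1)$. The case $s=t=0$ gives the convergence to $\lambda$, and subtracting gives the convergence to $\varphi$. ∎

**Proof of Theorem 3.** For $k=1$, formula (1) reads $\Theta_J=\mathbb E\exp(-U_1^-T^J(U_1^+))$, which is positive. Fix marks on the vertices of a kernel $K$, with no hub repeated. By (6), the Poisson marks create no repeat with positive probability. Hence $K$ occurs if and only if $\prod_u\omega_{\deg u}$ gives positive mass to markings with no repeated hub.

This proves (c). If there are no hubs, the criterion says that $\omega_{\deg u}\ne0$ for every vertex $u$. In that case $\omega_{a,b}=0$ whenever $a,b\ge2$. This proves (b).

For (a), apply Theorem 2(c) with $\bar a_v=\bar b_v=-n\log(1-p)$, where $p=1/n+\lambda n^{-4/3}$, and with $A=B=n^{1/3}$. This is the Erdős–Rényi digraph, and $\varphi=s+t$. So $\mathbf C(\lambda,s+t)=\mathrm{GS}(\lambda)$ by [GS]. If $\varphi=c_-s+c_+t$, replace $(A,B)$ by $(\gamma c_-A,\gamma c_+B)$. This changes $(L,\lambda,\varphi)$ into $(\gamma L,\gamma\lambda,s+t)$, which proves the identity in (a).

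Conversely, suppose the limit is a multiple of a Goldschmidt–Stephenson limit. Then some kernel occurs, and every kernel that occurs is 3-regular. There is no hub, since otherwise the kernel with one vertex and two loops would occur. Both $\omega_{2,1}$ and $\omega_{1,2}$ are nonzero, since a 3-regular kernel has vertices of both types.

If $\mu$ charged the $x$-axis, the kernel with edges $u\to v$, $v\to u$, $v\to w$, $w\to u$, $w\to u$ would occur. It is not 3-regular. The $y$-axis is symmetric. So $\mu=0$ and $c_-c_+>0$. ∎

## 8. Proof of Theorem 4

Every path between two vertices of an SCC stays inside it. So the circles of Theorem 1 give the lower bound.

For the upper bound we count the interior points of a long path, an idea from [BR]. Put $R=\lceil L\rceil$. Let $h$ be a head and $o$ a tail of a vertex $v$. Call $(h,v,o)$ *deep* if $v$ lies on no cycle, and some geodesic passes through $h,v,o$ with at least $R+1$ edges on each side of $v$.

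The diameter is at most $2R+2$, plus the number of vertices on cycles, plus the number of deep triples. There are $\nu m$ triples. By Corollary 7, it suffices to show that each is deep with probability $O(1/(AB))$.

Take $\delta$ small enough for Lemma 6 in both orientations, and run two searches.

1. Explore breadth-first from $o$, which forms generation $0$. Declare failure if $v$ is hit. Stop with success if a tail of generation $R$ appears, or if the search is still alive after $\lfloor\delta BL\rfloor$ steps.
2. Then explore backwards from $h$ in the same way, for at most $\lfloor\delta AL\rfloor$ steps. Activate no heads at $v$ or at vertices found by the first search.

If the triple is deep, then $v$ is on no cycle, so the searches do not meet and both succeed. We show that the first succeeds with probability $O(1/B)$. We use only that each step finds an undiscovered vertex $u$ with conditional probability at most $(1+C_0\delta/L)a_u/m$. By (8), the reversed bound holds for the second search, given the first. So the second succeeds with conditional probability $O(1/A)$.

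By Step 1 of Lemma 6, the first search is alive after $\lfloor\delta BL\rfloor$ steps with probability $O(1/B)$. Until then it is dominated by a Galton–Watson process whose offspring variable $\Lambda$ satisfies
$$\mathbb P(\Lambda\ge j)=\min\Big\{1,\ \Big(1+\frac{C_0\delta}L\Big)\sum_{b_u\ge j}\frac{a_u}m\Big\}\qquad(j\ge1).$$
Let $s_g$ be the probability that this process reaches generation $g$. The sequence $s_g$ is nonincreasing, and
$$s_{g+1}\le\Big(1+\frac{C_0\delta}L\Big)\sum_u\frac{a_u}m\big(1-(1-s_g)^{b_u}\big)\le\Big(1+\frac{C_0\delta}L\Big)\int_0^{s_g}\Big(1+\frac{\lambda_n-\varphi_n(0,Bs)}L\Big)ds .$$
By (G), there are constants $C_2,c_2>0$ such that
$$s_{g+1}\le s_g\big(1-c_2(Bs_g)^\chi/L\big)\qquad\text{whenever }Bs_g\ge C_2 .$$
While $Bs_g\ge C_2$, the quantity $(Bs_g)^{-\chi}$ therefore increases by at least $\chi c_2/L$ per generation. Hence $Bs_R\le\max\{C_2,(\chi c_2)^{-1/\chi}\}$, as required.

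Under (S), the probability that $G_n$ is simple is bounded below. So both bounds pass to the uniform simple digraph. ∎

## 9. Proof of Theorem 5

Take $A=\bar L^{\theta_-}$ and $B=\bar L^{\theta_+}$, so that $AB\bar L=dn$. The definition of $\bar\varphi$ gives the scaling relation
$$\bar\varphi(\kappa^{\theta_-}s,\kappa^{\theta_+}t)=\kappa\,\bar\varphi(s,t)\qquad(\kappa>0).$$
So $\bar\varphi$ is continuous at $0$, and $\bar\varphi(\infty,0)=\bar\varphi(0,\infty)=\infty$. Also, $\bar\mu$ gives the open quadrant mass $0$ or $\infty$. In the first case $\varphi=\bar\varphi$. In the second, $\sum p_iq_i=\infty$ almost surely. Either way, (H3) holds almost surely. In case (ii) we have $\bar\varphi(s,t)=\bar\varphi(s,0)+\bar\varphi(0,t)$, so there are no hubs.

**Without conditioning.** Put $m=\sum a_v$. Then $m-dn$ is $O_{\mathbb P}(\sqrt n)$ in case (i), and $O_{\mathbb P}(n^{\theta_-/(1+\theta_-)})$ in case (ii). Both are $o_{\mathbb P}(AB)$, so $L-\bar L\to0$ in probability.

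The measure $\mathbb E\mu_n$ has mass $\bar L$, and its Laplace exponent tends to $\bar\varphi$. So (3), (4) and (5) hold in expectation, with the data of $\bar\varphi$.

Let $g$ be $1$ or $1-e^{-sx-ty}$. For $0<\kappa\le1$, consider
$$\Sigma_n^\kappa(g)=\sum_{v\le\kappa n}\big(w_vg(z_v)-\mathbb E[w_vg(z_v)]\big).$$
Split each term according to the position of $z_v$, choosing boundaries of $\bar\mu$-measure zero.

- The part with $|z_v|>M$ has $L^1$ norm at most $2\,\mathbb E\mu_n(|z|>M)$.
- The part with $|z_v|\le M$ and $\min(x_v,y_v)<\varepsilon$ has variance at most $C_M\varepsilon+o(1)$.
- The remaining points $z_v$ converge to a Poisson process with intensity $\kappa\bar\mu(dz)/(xy)$ on the remaining compact set.

Hence the $\Sigma_n^\kappa(g)$ converge jointly to the compensated Poisson sums of $xy\,g(z)$. These limits tend to $0$ in probability as $\kappa\to0$. Taking $\kappa=1$ gives $(\lambda_n,\varphi_n)\Rightarrow(\lambda,\varphi)$ in the sense of finite-dimensional distributions.

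Next we check (G). We have $\mathbb E[1-e^{-u(D_*^--1)}]\sim\bar\varphi(1,0)u^{1/\theta_-}$ as $u\to0$. So for $1\le t\le A$, the sum
$$\sum_{v\le n/2,\ |z_v|\le1}w_v(1-e^{-tx_v})$$
has mean at least $ct^{1/\theta_-}-C$ and variance $O(1)$. It is a lower bound for $\varphi_n(t,0)$. Apply Chebyshev's inequality at dyadic values of $t$, and use monotonicity in between. Argue symmetrically for $\varphi_n(0,t)$. With $\chi=1/\max(\theta_-,\theta_+)$, the probability that the inequalities in (G) fail then tends to $0$ as $t_0\to\infty$, uniformly in $n$.

**With conditioning.** Let $\Delta_k=\sum_{v\le k}(a_v-b_v)$ and $k=\lfloor\kappa n\rfloor$, with $\kappa<1$. Under the conditioning, the first $k$ degree pairs have density
$$\frac{\mathbb P(\Delta_{n-k}=-j)}{\mathbb P(\Delta_n=0)}\bigg|_{j=\Delta_k}$$
with respect to their unconditioned law.

The variable $D^--D^+$ is centred and aperiodic, and it is attracted to a stable law of index in $(1,2]$. Gnedenko's local limit theorem [GK, §§49–50] says that the rescaled point probabilities of $\Delta_n$ converge uniformly to the stable density. That density is bounded, continuous and positive at $0$. So the density above is bounded for each fixed $\kappa$.

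Apply this to each half of the vertices. It shows that $L-\bar L\to0$ and the estimate for (G) survive the conditioning. In case (i), so do the laws of large numbers for the truncated second moments in (S). In case (ii), so does the convergence $\Sigma_n^1(g)\to0$.

In case (i), the density equals a bounded continuous function of $\Delta_k/\sqrt n$, up to $o(1)$. The variable $\Delta_k/\sqrt n$ is asymptotically independent of the Poisson limit above. Indeed, only $O_{\mathbb P}(1)$ vertices fall in a given compact subset of the open quadrant, and their degrees are $o_{\mathbb P}(\sqrt n)$. Given these vertices, the others obey the same central limit theorem. So $\Sigma_n^\kappa$ has the same limit with and without conditioning.

For $\kappa\ge1/2$, the last $n-k$ pairs have a density bounded uniformly in $\kappa$. Their contribution to $\Sigma_n^1$ is therefore negligible as $\kappa\to1$. Hence $(\lambda_n,\varphi_n)\Rightarrow(\lambda,\varphi)$ under the conditioning too.

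Finally, pass to subsequences and use Skorokhod representation. We may then assume that (H) and (G) hold almost surely, with a random $t_0$, and that (S) holds almost surely in case (i). Apply Theorems 1, 2(b) and 4 conditionally on the degrees. ∎

## References

[AL] D. Aldous and V. Limic, The entrance boundary of the multiplicative coalescent, *Electron. J. Probab.* 3 (1998).

[BDW] N. Broutin, T. Duquesne and M. Wang, Limits of multiplicative inhomogeneous random graphs and Lévy trees: limit theorems, *Probab. Theory Related Fields* 181 (2021).

[BR] A. Blanc-Renaudie, Diameter and long paths in critical digraph, arXiv:2305.04815.

[C] M. Coulson, The strong component structure of the barely subcritical directed configuration model, arXiv:2112.09268.

[CF] C. Cooper and A. Frieze, The size of the largest strongly connected component of a random digraph with a given degree sequence, *Combin. Probab. Comput.* 13 (2004), 319–337.

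[CG] G. Conchon-Kerjan and C. Goldschmidt, The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees, arXiv:2002.04954.

[CP] X. S. Cai and G. Perarnau, The giant component of the directed configuration model revisited, arXiv:2004.04998.

[D+] S. Dovgal, É. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, The birth of the strong components, arXiv:2009.12127.

[DX] S. Donderwinkel and Z. Xie, Universality for the directed configuration model: metric space convergence of the strongly connected components at criticality, arXiv:2105.11434.

[GK] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.

[GS] C. Goldschmidt and R. Stephenson, The scaling limit of a critical random directed graph, *Ann. Appl. Probab.* 33 (2023), 2024–2065.

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

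[NP] A. Nachmias and Y. Peres, The critical random graph, with martingales, *Israel J. Math.* 176 (2010).

[R] R. W. Robinson, Counting labeled acyclic digraphs, in *New Directions in the Theory of Graphs*, Academic Press, 1973.

[S+] N. Schwartz, R. Cohen, D. ben-Avraham, A.-L. Barabási and S. Havlin, Percolation in directed scale-free networks, *Phys. Rev. E* 66 (2002), 015104.

[X] Z. Xie, *Scaling limits of critical directed graphs*, doctoral thesis, University of Oxford, 2023.
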